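# Fragile topology from a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker, Tao and Yang proved that in dimension at most three, a $PT$-symmetric Bloch bundle of rank $r\ne2$ has an exponentially localized Wannier basis compatible with the symmetry. We give a short proof that uses no characteristic classes, classifying spaces or classification of bundles. It applies one dimension count twice: in $\mathbb R^r$ to lower the rank to three, and in the quaternions to settle rank three. We also prove their rank-two obstruction theorem directly, and we treat the remaining case of non-orientable bundles of rank two.

## 1. Introduction

### Setting

After linear changes of the position $x$ and the quasi-momentum $k$, both the lattice and its dual are $\mathbb Z^d$, with standard basis $e_1,\dots,e_d$. Let $\mathcal H=L^2(\mathbb R^d/\mathbb Z^d)$, and let $\tau_\mu$ be multiplication by $e^{-2\pi i x_\mu}$. The Bloch transform
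$$\mathcal B\psi(k)(x)=\sum_{n\in\mathbb Z^d}e^{-2\pi i k\cdot(x+n)}\psi(x+n)$$
is unitary from $L^2(\mathbb R^d)$ onto the space of $\varphi\in L^2_{\rm loc}(\mathbb R^d;\mathcal H)$ with $\varphi(k+e_\mu)=\tau_\mu\varphi(k)$, normed in $L^2([0,1]^d;\mathcal H)$.

The antiunitary involution $Iu(x)=\overline{u(-x)}$ acts on $L^2(\mathbb R^d)$ and on $\mathcal H$, and it commutes with each $\tau_\mu$. Directly from the definitions,
$$\mathcal B[\psi(\cdot-n)](k)=e^{-2\pi i k\cdot n}\mathcal B\psi(k),\qquad \mathcal B[I\psi](k)=I[\mathcal B\psi(k)].\tag{1}$$

Let $P(k)$, $k\in\mathbb R^d$, be a real analytic family of orthogonal projections on $\mathcal H$, of finite rank $r$, such that
$$P(k+e_\mu)=\tau_\mu P(k)\tau_\mu^{-1},\qquad IP(k)=P(k)I.\tag{2}$$

A *Wannier basis* is an orthonormal basis of the form $\mathcal W=(\psi_a(\cdot-n))_{1\le a\le r,\ n\in\mathbb Z^d}$ for the space
$$\{\psi\in L^2(\mathbb R^d):\mathcal B\psi(k)\in\operatorname{ran}P(k)\text{ for a.e. }k\}.$$
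It is *compatible* if $I\mathcal W=\mathcal W$ as sets. It is *exponentially localized* if $e^{\kappa|x|}\psi_a\in L^2$ for some $\kappa>0$ and all $a$.

The vectors fixed by $I$ form a real Hilbert space $\mathcal H_{\mathbb R}$ whose complexification is $\mathcal H$. Put $E(k)=P(k)\mathcal H_{\mathbb R}$. An orthonormal basis of $E(k)$ over $\mathbb R$ is also one of $\operatorname{ran}P(k)$ over $\mathbb C$. The spaces $E(k)$, glued by the $\tau_\mu$, form the *real Bloch bundle* $E$, of rank $r$ over $\mathbb T^d=\mathbb R^d/\mathbb Z^d$.

### Results

The main theorem is the following.

**Theorem A** (fragile topology; [BTY, Theorem 2]). *If $d\le3$ and $r\neq2$, there is an exponentially localized compatible Wannier basis.*

Two further statements cover rank two.

**Theorem B** ([BTY, Theorem 1]). *Let $d\le 3$ and $r=2$, and let $E$ be orientable. The following are equivalent:*

*(a) The Euler class of $E$ vanishes.*

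*(b) There is an exponentially localized compatible Wannier basis.*

*(c) There is a compatible Wannier basis with $|x|\psi_1,\ |x|\psi_2\in L^2$.*

**Theorem C.** *If $r=2$ and $E$ is not orientable, there is an exponentially localized compatible Wannier basis.*

### Previous work

Fragile topology was discovered by Po, Watanabe and Vishwanath [PWV]. Ahn, Park and Yang [APY] identified the Euler class as a fragile Wannier obstruction in two dimensions. Theorems A and B are due to Becker, Tao and Yang [BTY], and theirs is the only earlier proof I know of Theorem A in full.

Their proof lowers the rank to three by transversality. It then classifies rank-three bundles by their Stiefel–Whitney classes (compare [DW]), using the homotopy groups of $SO(3)$ to compare $BSO(3)$ with $K(\mathbb Z/2,2)$. A case analysis in the ring $H^*(\mathbb T^d;\mathbb Z/2)$ realizes each class by a sum of line bundles. Analyticity comes from the equivalence of the topological and real analytic classifications of bundles. For (c)⇒(a) in Theorem B they invoke [MPPT, Theorem 7.1].

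### What is new

The main contribution is the rank-three argument in Section 3. It shows that the dimension count already needed to lower the rank also does the work of the classification and of the cohomology computation, so both can be dropped. A convolution replaces the theory of analytic bundles.

Sections 2–4 prove Theorem A completely. Apart from calculus, linear ODEs and Fourier series, they use only two facts:

- A smooth map from a manifold of dimension less than $N$ to $\mathbb R^N$ has image of measure zero.
- The unit quaternions double cover $SO(3)$, so every smooth map $\mathbb R^d\to SO(3)$ lifts to them.

Section 5, which is not needed for Theorem A, proves Theorem B without invoking [MPPT]. It also proves Theorem C, a case not treated in [BTY].

Several ingredients are borrowed. The signs $\epsilon_{\mu\nu}$ below are 't Hooft's twists, and constant solutions of the twisted commutation relations are known in gauge theory as twist eaters [tH1, tH2]. The count $4>3$ is the classical reason why $SU(2)$-bundles over 3-manifolds are trivial. Lemma 1 is Kato's parallel transport [K], and the smoothing in Section 4 adapts [CHN, Lemma 2.3]. In Section 5, seeking a periodic primitive of the curvature follows [MPPT], and the vanishing Jacobian is familiar from the theory of circle-valued Sobolev maps [BBM].

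## 2. Frames and the dimension count

In Sections 2 and 3 we work in $\mathcal H_{\mathbb R}$. There $P$ need only be smooth, and the $\tau_\mu$ may be any commuting orthogonal operators.

A *section* is a map $u:\mathbb R^d\to\mathcal H_{\mathbb R}$ with $u(k)\in E(k)$. Call it *signed* if
$$u(k+e_\mu)=\pm\tau_\mu u(k),\qquad \mu=1,\dots,d,$$
where the sign may depend on $\mu$ but not on $k$.

A *frame* is a smooth family of linear isometries $U(k):\mathbb R^r\to E(k)$, $k\in\mathbb R^d$. No periodicity is required. Call a frame *signed* if each of its $r$ columns is signed.

**Lemma 1.** *A frame exists.*

*Proof.* Fix $k$, put $Q(t)=P(tk)$, and solve $W'=[Q',Q]W$ with $W(0)=1$. The generator is skew-adjoint, so $W$ is orthogonal. Differentiating $Q^2=Q$ gives $Q'=Q'Q+QQ'$ and $QQ'Q=0$, whence $[[Q',Q],Q]=Q'$. Therefore $(W^{-1}QW)'=0$, and $W(1)$ maps $E(0)$ onto $E(k)$. It depends smoothly on $k$. Apply it to a fixed orthonormal basis of $E(0)$. ∎

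By (2), every frame has smooth *matching matrices* $A_\mu:\mathbb R^d\to O(r)$, defined by
$$U(k+e_\mu)=\tau_\mu U(k)A_\mu(k).\tag{3}$$
Computing $U(k+e_\mu+e_\nu)$ in two ways gives
$$A_\mu(k)A_\nu(k+e_\mu)=A_\nu(k)A_\mu(k+e_\nu).\tag{4}$$
The signs $\delta_\mu=\det A_\mu$ are constant by continuity. The frame is signed exactly when every $A_\mu$ is a constant diagonal matrix.

The next lemma is the standard fact that a bundle whose rank exceeds the dimension of its base has a nowhere vanishing section.

**Lemma 2.** *Let $M_1,\dots,M_d:\mathbb R^d\to O(m)$ be smooth and satisfy the relations (4). If $m>d$, there is a smooth $s:\mathbb R^d\to\mathbb R^m$ with*
$$|s(k)|=1,\qquad M_\mu(k)s(k+e_\mu)=s(k)\quad\text{for all }k,\mu.$$

*Proof.* By (4), the invertible operators $(T_\mu f)(k)=M_\mu(k)f(k+e_\mu)$ on $C^\infty(\mathbb R^d;\mathbb R^m)$ commute. Call $f$ *invariant* if they all fix it. If $f$ is supported in the ball of radius $1/2$ about $k_0$, the locally finite sum
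$$\sum_{n\in\mathbb Z^d}T_1^{n_1}\cdots T_d^{n_d}f$$
is invariant and equals $f(k_0)$ at $k_0$. So invariant functions take arbitrary values at any given point. By compactness, finitely many of them, $s_1,\dots,s_N$, span $\mathbb R^m$ at every point of $[0,1]^d$. By invariance they span it at every point of $\mathbb R^d$.

The map $(k,t)\mapsto\sum_l t_ls_l(k)$ from $\mathbb R^d\times\mathbb R^N$ to $\mathbb R^m$ is therefore a submersion. Its zero set is a manifold of dimension $d+N-m<N$, so the projection of this set to $\mathbb R^N$ misses some $t$. For this $t$, the invariant function $\sum_l t_ls_l$ never vanishes. Divide it by its norm, which is periodic. ∎

## 3. Signed frames exist

**Proposition 3.** *If $d\le3$ and $r\ne2$, there is a signed frame.*

*Proof.* Take any frame $U$, with matching matrices $A_\mu$.

**Rank one.** Here $A_\mu=\delta_\mu$, so $U$ is already signed.

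**Rank at least four.** Apply Lemma 2 with $M_\mu=A_\mu$. By (3), the unit section $u=Us$ satisfies $u(k+e_\mu)=\tau_\mu u(k)$. The projections onto $E(k)\cap u(k)^\perp$ are then smooth, have rank $r-1$, and obey the same periodicity relation as $P$. Adjoining $u$ to a signed frame for them gives one for $P$. By induction, it remains to treat $r=3$.

**Rank three.** Identify $\mathbb R^3$ with the imaginary part of the quaternions $\mathbb H$, using the basis $\mathbf i,\mathbf j,\mathbf{ij}$. For a unit quaternion $g$, let $\rho(g)v=gvg^{-1}$. This is the double cover $\rho:S^3\to SO(3)$, with kernel $\{\pm1\}$.

Since $\delta_\mu A_\mu$ takes values in $SO(3)$, we can write
$$A_\mu=\delta_\mu\,\rho(g_\mu),\qquad g_\mu:\mathbb R^d\to S^3\text{ smooth}.$$
By (4) there are signs $\epsilon_{\mu\nu}=\epsilon_{\nu\mu}$, constant by continuity, such that
$$g_\mu(k)g_\nu(k+e_\mu)=\epsilon_{\mu\nu}\,g_\nu(k)g_\mu(k+e_\nu).\tag{5}$$

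Choose constants $q_\mu\in\{1,\mathbf i,\mathbf j,\mathbf{ij}\}$ with the same signs:
$$q_\mu q_\nu=\epsilon_{\mu\nu}\,q_\nu q_\mu.\tag{6}$$
If all the signs are $+1$, take every $q_\mu=1$. Otherwise relabel so that $\epsilon_{12}=-1$, and take $q_1=\mathbf i$, $q_2=\mathbf j$. When $d=3$ a suitable $q_3$ exists, because $1,\mathbf i,\mathbf j,\mathbf{ij}$ realize all four ways of commuting or anticommuting with $\mathbf i$ and $\mathbf j$.

Now define orthogonal maps of $\mathbb H=\mathbb R^4$ by
$$M_\mu(k)z=g_\mu(k)\,z\,q_\mu^{-1}.$$
Then
$$M_\mu(k)M_\nu(k+e_\mu)z=g_\mu(k)g_\nu(k+e_\mu)\,z\,(q_\mu q_\nu)^{-1}.$$
This is symmetric in $\mu$ and $\nu$, because the signs in (5) and (6) cancel. Since $4>d$, Lemma 2 gives a smooth $s:\mathbb R^d\to S^3$ with
$$g_\mu(k)s(k+e_\mu)=s(k)q_\mu.$$
The frame $V=U\rho(s)$ therefore satisfies
$$V(k+e_\mu)=\tau_\mu U(k)\,\delta_\mu\rho\big(g_\mu(k)s(k+e_\mu)\big)=\tau_\mu V(k)\,\delta_\mu\rho(q_\mu).$$
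Each $q_\mu$ commutes or anticommutes with each of $\mathbf i,\mathbf j,\mathbf{ij}$. So the constant matrix $\delta_\mu\rho(q_\mu)$ is diagonal, and $V$ is signed. ∎

## 4. From a signed frame to Wannier functions

**Proposition 4.** *If there is a signed frame, there is an exponentially localized compatible Wannier basis.*

*Proof.* Let $u_1,\dots,u_r$ be the columns of the frame. Choose $c_a\in\{0,1\}^d$ so that
$$u_a(k+e_\mu)=(-1)^{c_a\cdot e_\mu}\,\tau_\mu u_a(k).\tag{7}$$

*Making the frame analytic.* Let $G_t(k)=t^{-d}e^{-\pi|k|^2/t^2}$. By (7), $u_a$ and its first derivatives are bounded. Hence the $\mathcal H_{\mathbb R}$-valued function $G_t*u_a$ is real analytic, and it tends to $u_a$ uniformly as $t\to0$. It also satisfies (7).

For small $t$, the sections $P(k)(G_t*u_a)(k)$ are thus analytic, satisfy (7), and are linearly independent at every $k$. Apply Gram–Schmidt to them. This preserves real analyticity. It also preserves (7), because it commutes with orthogonal operators and with sign changes of individual vectors. So we may assume that the $u_a$ are analytic.

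*The basis.* Put $\varphi_a(k)=e^{-\pi i c_a\cdot k}u_a(k)$. By (7), $\varphi_a(k+e_\mu)=\tau_\mu\varphi_a(k)$, so we may define $\psi_a=\mathcal B^{-1}\varphi_a$. The $\varphi_a(k)$ form an orthonormal basis of $\operatorname{ran}P(k)$. Hence the Bloch transforms with values in $\operatorname{ran}P(k)$ are exactly the sums $\sum_a f_a\varphi_a$ with $f_a\in L^2(\mathbb T^d)$, and such a sum has squared norm $\sum_a\|f_a\|^2$. Expanding the $f_a$ in Fourier series and using (1) shows that the $\psi_a(\cdot-n)$ form a Wannier basis.

*Compatibility.* Since $Iu_a=u_a$, we have $I\varphi_a=e^{2\pi i c_a\cdot k}\varphi_a$. By (1),
$$I[\psi_a(\cdot-n)]=\psi_a(\cdot+n+c_a),$$
so $I$ permutes the basis.

*Decay.* With $C=[0,1]^d$, the definition of $\mathcal B$ gives the $L^2(C)$-valued Fourier series
$$e^{2\pi i k\cdot x}\varphi_a(k)\big|_C=\sum_{n\in\mathbb Z^d}e^{-2\pi i k\cdot n}\,\psi_a(\cdot+n)\big|_C.\tag{8}$$
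The left side is periodic and real analytic in $k$, so it extends holomorphically to a strip around $\mathbb R^d$. Shifting the contour in the integral for its Fourier coefficients gives $\|\psi_a\|_{L^2(C+n)}=O(e^{-2\kappa|n|})$ for some $\kappa>0$. Hence $e^{\kappa|x|}\psi_a\in L^2$. ∎

Propositions 3 and 4 together prove **Theorem A**.

**Remark.** The function $|\psi_a|$ is symmetric about $c_a/2$, so the Wannier centres can be read off the matrices $\delta_\mu\rho(q_\mu)$. For example, if $d=2$, $r=3$, $\delta_1=\delta_2=1$ and $\epsilon_{12}=-1$, the centres are $(0,\frac12)$, $(\frac12,0)$ and $(\frac12,\frac12)$. This is the configuration found for twisted bilayer graphene in [BTY, Section 5].

## 5. Rank two

Let $r=2$ and take a frame $U=(v_1,v_2)$. Define differential forms on $\mathbb R^d$ by
$$\alpha=\langle \mathrm dv_1,v_2\rangle,\qquad F=\mathrm d\alpha.$$
Let $R(\theta)$ be rotation by $\theta$. Replacing $U$ by $UR(\theta)$ replaces $\alpha$ by $\alpha+\mathrm d\theta$, and changing the sign of $v_2$ changes the sign of $\alpha$. Write $A_\mu=R(\theta_\mu)\operatorname{diag}(1,\delta_\mu)$ with $\theta_\mu:\mathbb R^d\to\mathbb R$ smooth. Then (3) gives
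$$\alpha(k+e_\mu)=\delta_\mu\big(\alpha(k)+\mathrm d\theta_\mu(k)\big),\qquad F(k+e_\mu)=\delta_\mu F(k).\tag{9}$$

The bundle $E$ is orientable exactly when every $\delta_\mu=1$. In that case $F$ descends to $\mathbb T^d$, and $F/2\pi$ represents the Euler class up to a sign convention. This is the usual curvature formula [MS, Appendix C]. Since $H^2(\mathbb T^d;\mathbb Z)$ has no torsion, the Euler class vanishes if and only if $F$ is exact on $\mathbb T^d$. Equivalently, every coefficient of the closed form $F$ has mean zero.

**Lemma 5.** *Suppose $F=\mathrm d\beta$ for a smooth $1$-form with $\beta(k+e_\mu)=\delta_\mu\beta(k)$. Then some frame has constant matching matrices.*

*Proof.* The form $\beta-\alpha$ is closed on $\mathbb R^d$, so it equals $\mathrm df$ for some $f$. Replace $U$ by $UR(f)$, which leaves the $\delta_\mu$ unchanged. Now $\alpha=\beta$, and (9) gives $\mathrm d\theta_\mu=0$. ∎

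### Proof of Theorem B

**(a)⇒(b).** By Lemma 5 we may take $A_\mu=R(\theta_\mu)$ with constant $\theta_\mu$. The matching matrices of the frame $U(k)R(-\sum_\mu\theta_\mu k_\mu)$ are then all the identity. Apply Proposition 4.

**(b)⇒(c).** This is immediate.

**(c)⇒(a).** Let $\varphi_a=\mathcal B\psi_a$. By (8) and Parseval's identity, $\varphi_a\in W^{1,2}_{\rm loc}(\mathbb R^d;\mathcal H)$. By (1), the Fourier coefficients of $\langle\varphi_a(k),\varphi_b(k)\rangle$ are inner products of basis elements. Hence $\varphi_1(k),\varphi_2(k)$ are orthonormal for a.e. $k$.

Compatibility gives $I\varphi_1=e^{2\pi i c\cdot k}\varphi_b$ for some $c\in\mathbb Z^d$ and $b\in\{1,2\}$. Put
$$u=e^{\pi i c\cdot k}\varphi_1\quad\text{if }b=1,\qquad u=\frac{\varphi_1+I\varphi_1}{\sqrt2}\quad\text{if }b=2.$$
In both cases $Iu=u$, and $u$ is a signed unit section of class $W^{1,2}_{\rm loc}$.

Write $u=\xi v_1+\eta v_2$, where $\xi,\eta\in W^{1,2}_{\rm loc}$ are real and $\xi^2+\eta^2=1$. Since the $A_\mu$ are rotations, the section $u^\perp=-\eta v_1+\xi v_2$ is signed with the same signs as $u$. So the $L^2_{\rm loc}$ form
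$$\beta=\langle\mathrm du,u^\perp\rangle=\alpha+\xi\,\mathrm d\eta-\eta\,\mathrm d\xi$$
is periodic.

Mollifying $\xi$ and $\eta$ shows that $\mathrm d(\xi\,\mathrm d\eta-\eta\,\mathrm d\xi)=2\,\mathrm d\xi\wedge\mathrm d\eta$ as distributions. But $\xi\,\mathrm d\xi+\eta\,\mathrm d\eta=0$ and $(\xi,\eta)\ne0$ almost everywhere. So $\mathrm d\xi$ and $\mathrm d\eta$ are linearly dependent almost everywhere, and their wedge product vanishes.

Thus $F=\mathrm d\beta$ as distributions on $\mathbb T^d$. Testing against the constant function $1$ shows that every coefficient of $F$ has mean zero. ∎

### Proof of Theorem C

Relabel so that $\delta_1=-1$, and put
$$\beta(k)=-\frac12\int_0^1(\iota_{e_1}F)(k+te_1)\,\mathrm dt,$$
where $\iota_{e_1}$ is contraction with $e_1$. By (9), $\beta(k+e_\mu)=\delta_\mu\beta(k)$. Since $F$ is closed, $\mathrm d\,\iota_{e_1}F=\partial_1F$, and so
$$\mathrm d\beta(k)=-\tfrac12\big(F(k+e_1)-F(k)\big)=F(k).$$

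By Lemma 5 we may take the $A_\mu$ constant, and then they commute by (4). The matrix $A_1$ is a reflection, so every $A_\mu$ preserves its two eigenlines. Passing to an orthonormal eigenbasis of $A_1$ makes every $A_\mu$ diagonal. This gives a signed frame, and Proposition 4 applies. ∎

## References

[APY] J. Ahn, S. Park and B.-J. Yang, *Failure of Nielsen–Ninomiya theorem and fragile topology in two-dimensional systems with space-time inversion symmetry: application to twisted bilayer graphene at magic angle*, Phys. Rev. X 9 (2019), 021013.

[BBM] J. Bourgain, H. Brezis and P. Mironescu, *Lifting in Sobolev spaces*, J. Anal. Math. 80 (2000), 37–86.

[BTY] S. Becker, Z. Tao and M. Yang, *Fragile topology on solid grounds: a mathematical perspective*, arXiv:2502.03442 (2025).

[CHN] H. D. Cornean, I. Herbst and G. Nenciu, *On the construction of composite Wannier functions*, Ann. Henri Poincaré 17 (2016), 3361–3398; arXiv:1506.07435.

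[DW] A. Dold and H. Whitney, *Classification of oriented sphere bundles over a 4-complex*, Ann. of Math. 69 (1959), 667–677.

[K] T. Kato, *On the adiabatic theorem of quantum mechanics*, J. Phys. Soc. Japan 5 (1950), 435–439.

[MPPT] D. Monaco, G. Panati, A. Pisante and S. Teufel, *Optimal decay of Wannier functions in Chern and quantum Hall insulators*, Comm. Math. Phys. 359 (2018), 61–100; arXiv:1612.09552.

[MS] J. Milnor and J. Stasheff, *Characteristic Classes*, Princeton University Press, 1974.

[PWV] H. C. Po, H. Watanabe and A. Vishwanath, *Fragile topology and Wannier obstructions*, Phys. Rev. Lett. 121 (2018), 126402.

[tH1] G. 't Hooft, *A property of electric and magnetic flux in non-abelian gauge theories*, Nucl. Phys. B 153 (1979), 141–160.

[tH2] G. 't Hooft, *Some twisted self-dual solutions for the Yang–Mills equations on a hypertorus*, Comm. Math. Phys. 81 (1981), 267–275.
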